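\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\Fs}{\mathbf{F_{\sigma}}}
\newcommand{\Fsd}{\mathbf{F_{\sigma\delta}}}
\newcommand{\Gd}{\mathbf{G_{\delta}}}
\newcommand{\rs}{\restriction}

\begin{document}

\title{From Farah ideals to all Borel ideals}
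\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kwela has recently shown that not every $\Fsd$ ideal on $\omega$ is a Farah ideal. We take three problems which had been solved for Farah ideals and solve them for all Borel ideals.

First, the order given by the comparison game of Hru\v{s}\'{a}k and Meza-Alc\'{a}ntara is exactly the Wadge order. Hence it is not linear, and the classes of $\Fsd$ ideals form a chain of type $\omega_1+1$.

Second, for a Borel ideal the sets of ideal limit points in metrizable spaces are Borel: a $\bP^0_{1+\alpha}$ ideal gives $\bS^0_\alpha$ sets, and a $\bS^0_{1+\alpha}$ ideal gives $\bP^0_\alpha$ sets. In the Cantor space these sets form an initial segment of the Wadge hierarchy, and we determine which additive and multiplicative Borel classes arise in this way. In first countable spaces an $\Fsd$ ideal may have a set of limit points which is not $\Fs$. This answers a question of He, Zhang and Zhang in the negative.

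Third, every Borel ideal $\I$ admits a closed $\I$-maximal eventually different family.
\end{abstract}

\maketitle

\section{Introduction}

We begin with terminology. An ideal on $\omega$, or on another countably infinite set, is a family of its subsets closed under subsets and finite unions. Our ideals are proper and include the family $\Fin$ of finite sets. Members of $\I^+=\cP(\omega)\setminus\I$ are called positive. Topological notions refer to the identification of $\cP(\omega)$ with $2^\omega$. For $S,T\subseteq 2^\omega$ we write $S\leq_W T$, and say that $S$ is Wadge reducible to $T$, if $S$ is the preimage of $T$ under a continuous map. By Wadge's lemma, any Borel $S$ and $T$ satisfy $S\leq_W T$ or $2^\omega\setminus T\leq_W S$.

An ideal $\I$ is Farah if there are closed sets $C_n\subseteq\cP(\omega)$, each closed under subsets, such that $A\in\I$ exactly when every $C_n$ contains a cofinite subset of $A$. These ideals come from Farah's work on liftings \cite{Farah}. They are $\Fsd$, and for over twenty years it was possible that theorems about Farah ideals apply to all $\Fsd$ ideals. Kwela \cite{Kwela} has now constructed $\Fsd$ ideals which are not Farah. So one has to decide which of those theorems survive, and what their correct form is higher in the Borel hierarchy. We do this for three of the topics listed in \cite{Kwela}.

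\begin{itemize}
\item In the comparison game $G(\I,\J)$ of Hru\v{s}\'{a}k and Meza-Alc\'{a}ntara \cite{HM}, in the $n$th round Player I chooses $A_n\in\I$ and then Player II chooses $B_n\in\J$. Player II wins if
\[
\bigcup_{n}A_n\in\I\iff\bigcup_n B_n\in\J.
\]
One writes $\I\sqsubseteq\J$ if Player II has a winning strategy. It is shown in \cite{HM} that the $\Fs$ ideals form the least class, that there are at least two other classes of $\Fsd$ ideals, and that the greater of these two lies above all Farah ideals. That paper asks whether $\sqsubseteq$ is linear, whether there are exactly two classes of $\Fsd$ non-$\Fs$ ideals, and how many classes of $\mathbf{F_{\sigma\delta\sigma}}$ ideals there are.

\item For a sequence $x$ in a topological space $X$ let
\[
\Lambda_x(\I)=\{p\in X:\ \exists_{A\in\I^+}\ x\rs A\text{ converges to }p\},
\]
and let $\cL_X(\I)=\{\Lambda_x(\I):\ x\in X^\omega\}\cup\{\emptyset\}$. He, Zhang and Zhang \cite{HZZ} proved that $\Lambda_x(\I)$ is $\Fs$ if $\I$ is Farah and $X$ is first countable. They asked whether this holds for all $\Fsd$ ideals \cite[Question 4.9]{HZZ}. For uncountable Polish $X$ and $\bP^0_4$ ideals, Filip\'{o}w, Kwela and Leonetti \cite[Theorem 10.7]{FKL} showed that $\cL_X(\I)$ is one of $\bP^0_1$, $\bS^0_2$ and $\bS^1_1$, and Kwela \cite{Kwela} excluded the third case. Sets of arbitrarily high Borel complexity occur for suitable ideals \cite{BGL}. For a general Borel ideal, the definition shows only that $\Lambda_x(\I)$ is analytic.

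\item A family $\cE\subseteq\omega^\omega$ is $\I$-MED if any two distinct members of $\cE$ agree on a set from $\I$, and every $h\in\omega^\omega$ agrees with some member of $\cE$ on a positive set. For $\I=\Fin$ a Borel example is due to Horowitz and Shelah \cite{HS}, and a closed one to Schrittesser \cite{Sch}. He, Zhuang and Zhou \cite{HZZ2} obtained closed $\I$-MED families for Farah ideals and for $\bS^0_3$ ideals.
\end{itemize}

We do not treat the other two topics listed in \cite{Kwela}, namely liftings and characterized subgroups (for the latter see \cite{Leonetti}).

In Section 2 we prove that a reduction between Borel sets which is correct only for generic values of a parameter can be replaced by a genuine reduction.

In Section 3 we deduce that $\sqsubseteq$ and $\leq_W$ coincide on Borel ideals (Theorem \ref{thm:game}), and we answer the three questions from \cite{HM} quoted above (Theorem \ref{thm:classes}).

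In Section 4 we show that sets of limit points of Borel ideals in metrizable spaces are Borel, and that on the finite levels the complexity drops by one (Theorem \ref{thm:bound}). Together with \cite[Theorem 10.7]{FKL}, this contains the theorem of \cite{Kwela} on $\bP^0_4$ ideals. Next we prove that $\cL_{2^\omega}(\I)$ is closed under continuous preimages (Theorem \ref{thm:segment}), and that the bounds are attained for all classes other than $\bS^0_1$, $\bP^0_2$ and $\bS^0_3$ (Theorem \ref{thm:exact}). The question of \cite{HZZ}, which has a positive answer in Polish spaces by \cite{Kwela}, turns out to have a negative answer in its original generality (Theorem \ref{thm:fc}).

In Section 5 we construct a closed $\I$-MED family for every Borel ideal $\I$ (Theorem \ref{thm:med}).

For a finite sequence $s$ we denote its length by $\lh(s)$ and the set of its infinite extensions by $[s]$. We write $s\perp t$ if neither sequence extends the other. If $A$ is a set of finite sequences, then $A_{\supseteq s}=\{t\in A:\ s\subseteq t\}$. The sums $1+\alpha$ and $2+\alpha$ are ordinal sums, so they equal $\alpha$ for infinite $\alpha$. Standard facts of descriptive set theory are taken from \cite{Kechris} and \cite{Mosch}.

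\section{Generic reductions can be replaced by continuous ones}

We will repeatedly use the following classical fact.

\begin{proposition}[Jalali-Naini, Talagrand \cite{Tal}]
\label{prop:JNT}
Let $\I$ be a Borel ideal and $A\in\I^+$. There are pairwise disjoint non-empty finite sets $F_j\subseteq A$, for $j\in\omega$, such that every set including infinitely many $F_j$ is positive.
\end{proposition}

The proof of the next theorem adapts the argument of Martin and Monk for the well-foundedness of the Wadge order (see \cite[Theorem 21.15]{Kechris}). Related preservation results, obtained with Vaught transforms \cite{Vaught}, are known for continuous open surjections (see \cite{Sel}).

\begin{theorem}
\label{thm:generic}
Let $Y$ be $2^\omega$ or $\omega^\omega$, let $R\subseteq Y\times 2^\omega$ be Borel and let $S\subseteq 2^\omega$. Assume that for every $p\in2^\omega$ the equivalence
\[
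p\in S\iff (y,p)\in R
\]
holds for comeager many $y\in Y$. Then there are a comeager $G\subseteq Y$ and a continuous $g:G\times2^\omega\to2^\omega$ such that
\[
p\in S\iff (y,g(y,p))\in R
\]
for all $y\in G$ and all $p\in 2^\omega$.
\end{theorem}

\begin{proof}
The set $S$ is Borel by \cite[Theorem 16.1]{Kechris}. For $y\in Y$ consider the game in which the players alternately choose bits $p(0),q(0),p(1),q(1),\ldots$, and Player II wins if $p\in S\iff(y,q)\in R$.

First we choose winning strategies continuously. Take a countable transitive model $M$ which contains codes for $R$ and $S$ and satisfies enough of ZFC for Borel determinacy to hold in its Cohen extensions. Let $G$ be the dense $\Gd$ set of points of $Y$ which are Cohen generic over $M$. Fix in $M$ a name for a pair consisting of a player and a winning strategy of that player in the game associated with the generic point. The evaluation of this name is continuous on $G$. Being a winning strategy is a $\bP^1_1$ property, so by absoluteness the evaluated strategies are really winning. If the winner is Player II for every $y\in G$, these strategies define $g$.

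Suppose otherwise. Then Player I is the winner for all $y$ in a non-empty set of the form $Y'=G\cap[s]$. His strategies give maps $\tau_y:2^\omega\to2^\omega$, depending continuously on $y\in Y'$, such that $\tau_y(q)\rs(k+1)$ depends only on $y$ and $q\rs k$, and
\begin{equation}
\label{eq:tau}
\tau_y(q)\in S\iff (y,q)\notin R.
\end{equation}
For $\bar y=(y_n)_{n\in\omega}$ in the Polish space $(Y')^\omega$ there is a unique sequence $(p_n(\bar y))_{n\in\omega}$ satisfying
\[
p_n(\bar y)=\tau_{y_n}(p_{n+1}(\bar y))\quad\text{for all }n.
\]
Indeed, these equations determine the $k$th bits of all $p_n(\bar y)$ by recursion on $k$. The maps $p_n$ are continuous and $p_n=p_0\circ\sigma^n$, where $\sigma$ is the left shift of $(Y')^\omega$.

The point $p_{n+1}(\bar y)$ does not depend on $y_n$. By the assumption and the Kuratowski--Ulam theorem, comeager many $\bar y$ therefore satisfy
\[
p_{n+1}(\bar y)\in S\iff(y_n,p_{n+1}(\bar y))\in R\quad\text{for all }n.
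\]
For such $\bar y$, condition \eqref{eq:tau} gives $p_n(\bar y)\in S\iff p_{n+1}(\bar y)\notin S$. Put $W=p_0^{-1}[S]$. Modulo meager sets, $W$ is equal to each $\sigma^{-2n}[W]$, and also to the complement of $\sigma^{-1}[W]$.

If $W$ is non-meager, then for some $n$ it is comeager in a non-empty open set depending only on the first $2n$ coordinates. The set $\sigma^{-2n}[W]$ does not depend on these coordinates, so it is comeager in the whole space. Thus $W$ is either meager or comeager, and $\sigma^{-1}[W]$ is then of the same kind. This is impossible, since the two sets are complementary modulo a meager set.
\end{proof}

\section{The comparison game and the Wadge order}

For an ideal $\I$ put
\[
\widetilde{\I}=\Big\{(A_n)_{n\in\omega}\in\cP(\omega)^\omega:\ \bigcup_n A_n\in\I\Big\}.
\]
We identify $\cP(\omega)^\omega$ with $2^\omega$. The comparison game was related to Wadge reducibility of sets of this kind in \cite{HM}. The difficulty is that the union map is not continuous, so $\widetilde{\I}$ could be more complicated than $\I$.

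\begin{lemma}
\label{lem:tilde}
If $\I$ is a Borel ideal, then $\widetilde{\I}\leq_W\I$.
\end{lemma}

\begin{proof}
For $y\in\omega^\omega$ and $\bar A=(A_n)_{n\in\omega}$ let
\[
f(y,\bar A)=\{k\in\omega:\ k\in A_0\cup\ldots\cup A_{y(k)}\}.
\]
The map $f$ is continuous. If $\bar A\in\widetilde{\I}$, then $f(y,\bar A)\in\I$ for all $y$. If $\bar A\notin\widetilde{\I}$, take sets $F_j\subseteq\bigcup_nA_n$ as in Proposition \ref{prop:JNT}. For comeager many $y$ the set $f(y,\bar A)$ includes infinitely many $F_j$, so it is positive. Hence Theorem \ref{thm:generic} applies to $S=\widetilde{\I}$ and $R=f^{-1}[\I]$. For any fixed $y\in G$, the map $\bar A\mapsto f(y,g(y,\bar A))$ is the required reduction.
\end{proof}

\begin{theorem}
\label{thm:game}
Let $\I$ and $\J$ be Borel ideals. Then $\I\sqsubseteq\J$ if and only if $\I\leq_W\J$.
\end{theorem}

\begin{proof}
Suppose that Player II has a winning strategy. Send $A\subseteq\omega$ to the sequence of responses to the moves $A_n=A\cap n$. This map is continuous and reduces $\I$ to $\widetilde{\J}$. By Lemma \ref{lem:tilde}, $\I\leq_W\J$.

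Conversely, suppose that $\I\leq_W\J$. By Lemma \ref{lem:tilde} there is a continuous reduction $\psi$ of $\widetilde{\I}$ to $\J$. In the $n$th round let Player II choose the finite set of those $k\leq n$ which belong to $\psi(\bar A)$ for every $\bar A\in\cP(\omega)^\omega$ beginning with the moves $A_0,\ldots,A_n$ made so far. By continuity, the union of the chosen sets is $\psi((A_n)_{n\in\omega})$. So this strategy is winning.
\end{proof}

The Wadge classes of Borel ideals were determined by van Engelen \cite{vE}, so Theorem \ref{thm:game} describes $\sqsubseteq$ completely. For the questions from \cite{HM} we need only two known facts (see \cite{vE,LMP}), whose short proofs we include.

\begin{lemma}
\label{lem:IS}
For $S\subseteq2^\omega$ let $\I_S$ be the ideal on $2^{<\omega}$ generated by the finite sets and the branches $\{b\rs n:\ n\in\omega\}$, for $b\in S$. Then $S\leq_W\I_S$. If $\beta\geq3$ and $S$ is $\bS^0_\beta$ (respectively $\bP^0_\beta$), then so is $\I_S$.
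\end{lemma}

\begin{proof}
The map $b\mapsto\{b\rs n:\ n\in\omega\}$ reduces $S$ to $\I_S$. The infinite chains form a $\Gd$ set, on which the map $A\mapsto\bigcup A\in 2^\omega$ is continuous. It remains to note that each of the following conditions is equivalent to $A\in\I_S$:
\begin{itemize}
\item there is $n$ such that for each $s\in2^n$ the set $A_{\supseteq s}$ is empty or is an infinite chain with union in $S$;
\item the sizes of antichains in $A$ are bounded, and whenever $A_{\supseteq s}$ is an infinite chain, its union is in $S$.\qedhere
\end{itemize}
\end{proof}

For an increasing sequence $(H_\eta)_{\eta<\theta}$ of $\Fs$ sets, let $D_\theta((H_\eta)_{\eta<\theta})$ be the set of those $p\in\bigcup_{\eta<\theta}H_\eta$ for which the least $\eta$ with $p\in H_\eta$ has parity opposite to that of $\theta$. Such sets form the class $D_\theta(\bS^0_2)$. These classes, for $\theta<\omega_1$, are strictly increasing, and their union is $\bD^0_3$ (see \cite[Section 22.E]{Kechris}).

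\begin{lemma}
\label{lem:diff}
Every $\bD^0_3$ ideal $\I$ is $D_\theta(\bS^0_2)$-complete for some $\theta<\omega_1$.
\end{lemma}

\begin{proof}
Let $\theta$ be least such that $\I$ or $\I^+$ belongs to $D_\theta(\bS^0_2)$. By Wadge's lemma it suffices to show that $\I^+$ does not belong to this class.

Suppose that $\I^+=D_\theta((H_\eta)_{\eta<\theta})$. By Proposition \ref{prop:JNT}, $\I^+$ is comeager, so some $H_\eta$ includes a basic set $[s]$. On $[s]$ the set $D_\eta((H_\zeta)_{\zeta<\eta})$ coincides with $\I^+$ if $\eta$ and $\theta$ have the same parity, and with $\I$ otherwise. Overwriting the first $\lh(s)$ bits by $s$ is a continuous map into $[s]$ which does not affect membership in $\I$. Hence $\I$ or $\I^+$ belongs to $D_\eta(\bS^0_2)$, contrary to the choice of $\theta$.
\end{proof}

\begin{theorem}\
\label{thm:classes}
\begin{itemize}
\item[(a)] The order $\sqsubseteq$ is not linear on Borel ideals.
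\item[(b)] The $\sqsubseteq$-classes of $\Fsd$ ideals form a chain of type $\omega_1+1$.
\item[(c)] There are exactly $\aleph_1$ classes of $\mathbf{F_{\sigma\delta\sigma}}$ ideals.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:game} we may work with $\leq_W$.

(a): Lemma \ref{lem:IS} provides a $\bS^0_3$-complete ideal and a $\bP^0_3$-complete ideal. They are incomparable.

(b): By Lemma \ref{lem:diff}, the classes of $\bD^0_3$ ideals are ordered like a subset of $\omega_1$. This subset is unbounded, since by Lemma \ref{lem:IS} every $\bD^0_3$ set reduces to a $\bD^0_3$ ideal. The remaining $\Fsd$ ideals are the $\bP^0_3$-complete ones, and they form one class on top.

(c): This follows from (b), as there are only $\aleph_1$ Wadge degrees of Borel sets \cite{Wadge}.
\end{proof}

\section{Sets of ideal limit points}

The sets along which a sequence converges to a given point form an analytic P-ideal (possibly improper), and so carry a Polish group topology, as in \cite{Solecki}. We use category in this group to remove the existential quantifier from the definition of $\Lambda_x(\I)$.

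\begin{definition}
For $\delta\in[0,1]^\omega$, $r>0$ and $A,B\subseteq\omega$ put:
\begin{align*}
N_\delta(r)&=\{n\in\omega:\ \delta(n)+2^{-n}<r\},\\
\cC_\delta&=\{A\subseteq\omega:\ A\setminus N_\delta(r)\text{ is finite for all }r>0\},\\
\rho_\delta(A,B)&=\sup\{\delta(n)+2^{-n}:\ n\in A\triangle B\},
\end{align*}
where $\sup\emptyset=0$. For an ideal $\I$ let
\[
Z(\I)=\{\delta\in[0,1]^\omega:\ \cC_\delta\not\subseteq\I\}.
\]
\end{definition}

An infinite set $A$ belongs to $\cC_\delta$ exactly when $\delta\rs A$ converges to $0$. So, for a metric $d\leq1$ on $X$,
\begin{equation}
\label{eq:Z}
p\in\Lambda_x(\I)\iff (d(x_n,p))_{n\in\omega}\in Z(\I).
\end{equation}
The function $\rho_\delta$ is a complete invariant ultrametric on the group $(\cC_\delta,\triangle)$. Its topology is finer than the one inherited from $\cP(\omega)$, and $\Fin$ is dense in it. In particular, $\cC_\delta$ is a Polish group.

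\begin{lemma}
\label{lem:Pettis}
Let $\I$ be an analytic ideal.
\begin{itemize}
\item[(a)] If $\delta\in Z(\I)$, then $\I\cap\cC_\delta$ is meager in $\cC_\delta$.
\item[(b)] In the product topology $Z(\I)$ is coanalytic, and it is Borel if $\I$ is Borel.
\end{itemize}
\end{lemma}

\begin{proof}
By Pettis' theorem \cite[Theorem 9.9]{Kechris}, a non-meager subgroup with the Baire property of a Polish group is clopen. So a dense proper subgroup with the Baire property is meager. This gives (a).

For (b), give $(\Fin,\triangle)$ the discrete topology and consider the Polish group $\Fin^\omega$. For $f\in\Fin^\omega$ let $\pi_\delta(f)$ be the set of all $n$ which belong to $f(k)\cap N_\delta(3\cdot2^{-k})$ for an odd number of $k$. (Each $n$ belongs to only finitely many of these sets.) The map $(\delta,f)\mapsto\pi_\delta(f)$ is Borel, and $\pi_\delta$ is a homomorphism into $\cC_\delta$. It is onto, since $A\in\cC_\delta$ is the image of the sequence
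\[
f(k)=\big(A\cap N_\delta(3\cdot2^{-k})\big)\setminus N_\delta(3\cdot2^{-k-1}).
\]
The subgroup $\pi_\delta^{-1}[\I]$ is dense, as it contains all eventually empty sequences. Hence $\delta\notin Z(\I)$ if and only if $\pi_\delta(f)\in\I$ for comeager many $f$. The category quantifiers preserve Borel sets and analytic sets \cite[Theorems 16.1 and 29.22]{Kechris}, so (b) follows.
\end{proof}

To obtain the exact class we use a Vaught transform in which the group varies with the point. For $a\in\Fin$ and rational $r>0$ let
\[
V_\delta(a,r)=\{A\in\cC_\delta:\ A\triangle a\subseteq N_\delta(r)\}.
\]
This is the open ball with center $a$ and radius $r$, and $V_\delta(\emptyset,3)=\cC_\delta$. The balls $V_\delta(b,r')$, where $b\in\Fin$, $a\triangle b\subseteq N_\delta(r)$ and $r'\leq r$, form a base of $V_\delta(a,r)$. For a Borel set $E\subseteq\cP(\omega)$ put
\[
E^*(a,r)=\{\delta\in[0,1]^\omega:\ E\text{ is comeager in }V_\delta(a,r)\}.
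\]

\begin{lemma}
\label{lem:Vaught}
Let $1\leq\alpha<\omega_1$. If $E\subseteq\cP(\omega)$ is $\bP^0_{1+\alpha}$, then $E^*(a,r)$ is $\bP^0_\alpha$ with respect to the supremum metric on $[0,1]^\omega$.
\end{lemma}

\begin{proof}
For finite $a$ and $b$, the condition $a\triangle b\subseteq N_\delta(r)$ is open in $\delta$. We proceed by induction on $\alpha$.

Let $\alpha=1$ and write $E=\bigcap_mO_m$ with $O_m$ open. Then $\delta\in E^*(a,r)$ if and only if every $O_m$ is dense in $V_\delta(a,r)$. Since $\Fin$ is dense in $\cC_\delta$, this means that for all $m\in\omega$ and $b\in\Fin$,
\[
a\triangle b\not\subseteq N_\delta(r)\quad\text{or}\quad\inf\{\rho_\delta(b,c):\ c\in O_m\cap\Fin\}=0.
\]
All the functions $\delta\mapsto\rho_\delta(b,c)$ are $1$-Lipschitz for the supremum metric. So both alternatives are closed conditions, and $E^*(a,r)$ is closed.

Let $\alpha>1$ and write $\cP(\omega)\setminus E=\bigcup_mE_m$, where $E_m$ is $\bP^0_{1+\alpha_m}$ and $1\leq\alpha_m<\alpha$. By the Baire property, $\delta\notin E^*(a,r)$ if and only if there are $m\in\omega$, $b\in\Fin$ and a positive rational $r'\leq r$ such that
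\[
a\triangle b\subseteq N_\delta(r)\quad\text{and}\quad\delta\in E_m^*(b,r').
\]
By the inductive assumption this condition is $\bS^0_\alpha$.
\end{proof}

\begin{theorem}
\label{thm:bound}
Let $x$ be a sequence in a metrizable space $X$, let $\I$ be an ideal and let $1\leq\alpha<\omega_1$.
\begin{itemize}
\item[(a)] If $\I$ is $\bP^0_{1+\alpha}$, then $\Lambda_x(\I)$ is $\bS^0_\alpha$.
\item[(b)] If $\I$ is $\bS^0_{1+\alpha}$, then $\Lambda_x(\I)$ is $\bP^0_\alpha$.
\item[(c)] If $\I$ is analytic and $X$ is Polish, then $\Lambda_x(\I)$ is coanalytic.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\I$ be Borel. By Lemma \ref{lem:Pettis}(a), the set $E^*(\emptyset,3)$ is the complement of $Z(\I)$ for $E=\I$, and it is $Z(\I)$ for $E=\I^+$. The map $p\mapsto(d(x_n,p))_{n\in\omega}$ is $1$-Lipschitz for the supremum metric. So (a) and (b) follow from \eqref{eq:Z} and Lemma \ref{lem:Vaught}. Item (c) follows from \eqref{eq:Z} and Lemma \ref{lem:Pettis}(b).
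\end{proof}

Next we show that whether a set belongs to $\cL_{2^\omega}(\I)$ depends only on its Wadge degree. The first step is elementary (compare the closure properties in \cite{FKL}).

\begin{lemma}
\label{lem:inj}
Let $\I$ be an ideal, $S\in\cL_{2^\omega}(\I)$, and let $e:2^\omega\to2^\omega$ be continuous and injective. Then $e^{-1}[S]\in\cL_{2^\omega}(\I)$.
\end{lemma}

\begin{proof}
We may assume that $S'=S\cap e[2^\omega]$ is non-empty. Let $S=\Lambda_x(\I)$ and let $K$ be the closure of $S'$, so that $S\cap K=S'$. For each minimal $s$ with $[s]\cap K=\emptyset$ choose $r_s\in S'\cap[s\rs(\lh(s)-1)]$. Let $r$ be the identity on $K$, and let $r$ be constantly $r_s$ on each such $[s]$. This is a continuous retraction onto $K$. Put $x'_n=r(x_n)$. By continuity, $S'\subseteq\Lambda_{x'}(\I)$.

Conversely, let $x'\rs A$ converge to $p\in K$, where $A\in\I^+$. If $p$ is one of the points $r_s$, then $p\in S'$. Otherwise each of the sets $[s]$ above contains $x_n$ for only finitely many $n\in A$. Then the distance between $x_n$ and $x'_n$ tends to $0$ along $A$, so $p\in S\cap K=S'$. Thus $\Lambda_{x'}(\I)=S'$, and the sequence $(e^{-1}(x'_n))_{n\in\omega}$ is as required.
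\end{proof}

\begin{theorem}
\label{thm:segment}
If $\I$ is a Borel ideal, then $\cL_{2^\omega}(\I)$ is closed under continuous preimages. Consequently, for Borel ideals $\I$ and $\J$, either $\cL_{2^\omega}(\I)\subseteq\cL_{2^\omega}(\J)$, or $\cL_{2^\omega}(\I)$ contains the complements of all members of $\cL_{2^\omega}(\J)$.
\end{theorem}

\begin{proof}
Let $S=\Lambda_x(\I)$ and let $\varphi:2^\omega\to2^\omega$ be continuous. For $y\in(2^\omega)^\omega$ denote by $(x,y)$ the sequence $((x_n,y_n))_{n\in\omega}$ in $2^\omega\times2^\omega$. Let $Y=(2^\omega)^\omega\times2^\omega$, which is a copy of $2^\omega$, and put
\[
R=\{((y,q),p)\in Y\times 2^\omega:\ (p,q)\in\Lambda_{(x,y)}(\I)\}.
\]
This set is Borel by \eqref{eq:Z} and Lemma \ref{lem:Pettis}(b).

If $p\notin S$, then $((y,q),p)\notin R$ for all $(y,q)$. Suppose that $p\in S$, as witnessed by $A\in\I^+$, and take sets $F_j\subseteq A$ from Proposition \ref{prop:JNT}. For comeager many $(y,q)$ there are infinitely many $j$ such that $y_n\rs j=q\rs j$ for all $n\in F_j$. The union of these $F_j$ is a positive set along which $(x,y)$ converges to $(p,q)$.

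So Theorem \ref{thm:generic} applies and gives $G$ and $g$. By the Kuratowski--Ulam theorem, there is $y$ such that $\{q:\ (y,q)\in G\}$ is comeager. Fix a continuous injection $i$ of $2^\omega$ into this set and define
\[
e(z)=\big(g((y,i(z)),\varphi(z)),\ i(z)\big).
\]
The map $e:2^\omega\to2^\omega\times2^\omega$ is continuous and injective, and $e^{-1}[\Lambda_{(x,y)}(\I)]=\varphi^{-1}[S]$. By Lemma \ref{lem:inj}, $\varphi^{-1}[S]\in\cL_{2^\omega}(\I)$.

The second statement follows from Wadge's lemma, since all sets involved are Borel.
\end{proof}

Now we show that Theorem \ref{thm:bound} is sharp. Fubini products were used to produce complicated sets of limit points already in \cite{BGL}. Here Lemma \ref{lem:tilde} keeps their complexity optimal.

\begin{theorem}
\label{thm:exact}
Let $X$ be an uncountable Polish space and let $\Gamma$ be $\bS^0_\alpha$ or $\bP^0_\alpha$, where $1\leq\alpha<\omega_1$. There is a Borel ideal $\I$ with $\cL_X(\I)=\Gamma(X)$ if and only if $\Gamma$ is none of $\bS^0_1$, $\bP^0_2$, $\bS^0_3$. In that case $\I$ can be chosen $\bP^0_{1+\alpha}$ if $\Gamma=\bS^0_\alpha$, and $\bS^0_{1+\alpha}$ if $\Gamma=\bP^0_\alpha$.
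\end{theorem}

\begin{proof}
The class $\bS^0_1$ is impossible, because $\cL_X(\I)$ contains all singletons. It is proved in \cite{FKL} that $\cL_X(\I)$ is never $\bP^0_2(X)$ or $\bS^0_3(X)$. The class $\bP^0_1$ is obtained from $\Fin$, since every non-empty closed set is the set of cluster points of a sequence. The class $\bS^0_2$ is obtained from the $\bP^0_3$ ideal of subsets of $\omega^2$ with all vertical sections finite: for this ideal, $\Lambda_x$ is the union of the sets of cluster points of the columns.

The remaining classes are $\bS^0_{1+\beta}$ with $\beta\geq3$, and $\bP^0_{1+\beta}$ with $\beta\geq2$. In the first case let $\J$ be a $\bP^0_\beta$-complete ideal, and in the second case a $\bS^0_\beta$-complete ideal. For $\beta=2$ take $\Fin$, and for $\beta\geq3$ use Lemma \ref{lem:IS}. For $A\subseteq\omega^3$ put
\[
A^{(m)}=\{n\in\omega:\ (n,m,k)\in A\text{ for infinitely many }k\},
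\]
and define
\[
\I=\Big\{A\subseteq\omega^3:\ \bigcup_mA^{(m)}\in\J\Big\}.
\]
This ideal is the preimage of $\widetilde{\J}$ under the map $A\mapsto(A^{(m)})_{m\in\omega}$, and preimages of clopen sets under this map are $\bD^0_3$. By Lemma \ref{lem:tilde}, $\I$ is $\bP^0_{2+\beta}$ in the first case and $\bS^0_{2+\beta}$ in the second. Theorem \ref{thm:bound} gives $\cL_X(\I)\subseteq\Gamma(X)$.

For $x\in X^{\omega^3}$ let $K_{n,m}$ be the set of cluster points of $(x_{n,m,k})_{k\in\omega}$, and let $H_n=\bigcup_mK_{n,m}$. Then
\begin{equation}
\label{eq:Fubini}
\Lambda_x(\I)=\{p\in X:\ \{n:\ p\in H_n\}\in\J^+\}.
\end{equation}
The inclusion $\subseteq$ is clear. For $\supseteq$, whenever $p\in H_n$ choose an infinite subset of some $\{(n,m)\}\times\omega$ on which $x$ converges to $p$ and stays within $2^{-n}$ of $p$, and take the union of these sets. Every sequence of non-empty $\Fs$ sets arises as $(H_n)_{n\in\omega}$ for some $x$.

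Let $E\in\Gamma(X)$ and $p_0\in E$. By induction on $\beta$ there are closed sets $L_m\subseteq X$ and a set $E'\subseteq\cP(\omega)$, which is $\bS^0_\beta$ in the first case and $\bP^0_\beta$ in the second, such that
\[
p\in E\iff\{m:\ p\in L_m\}\in E'.
\]
(It suffices to list all closed sets used in building $E$ from $\Fs$ sets.) Let $\psi$ be a continuous reduction of $E'$ to $\J^+$ and put
\[
H_n=\{p_0\}\cup\{p\in X:\ n\in\psi(\{m:\ p\in L_m\})\}.
\]
Each $H_n$ is a non-empty finite Boolean combination of closed sets, so it is $\Fs$. For these sets the right-hand side of \eqref{eq:Fubini} is $E$. Hence $E\in\cL_X(\I)$.
\end{proof}

Finally, we show that metrizability cannot be weakened to first countability. The ideal below is a simplified variant, on $\omega^{<\omega}$, of the non-tall ideal from \cite{Kwela}.

\begin{theorem}
\label{thm:fc}
There are an $\Fsd$ ideal $\I$ and a sequence $x$ in a first countable locally compact Hausdorff space such that $\Lambda_x(\I)$ is not $\Fs$.
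\end{theorem}

\begin{proof}
Let $\cW$ consist of those $A\subseteq\omega^{<\omega}$ for which there is $m$ such that, for all but finitely many $t$, the set $A_{\supseteq t}$ has no antichain of size $m$. This is an $\Fs$ ideal. Let $\I$ be the ideal of those $A\in\cW$ which include no infinite chain.

Suppose that $A\in\cW$ includes an infinite chain with union $b$. Nodes leaving $b$ at different levels are incompatible, so the members of $A$ leave $b$ at only finitely many levels. Thus $A_{\supseteq b\rs n}$ is an infinite chain for large $n$. It follows that
\[
\I=\cW\cap\bigcap_{t\in\omega^{<\omega}}\{A:\ A_{\supseteq t}\text{ is not an infinite chain}\},
\]
so $\I$ is $\Fsd$.

Let $(t_\xi,(b^\xi_k)_{k\in\omega})$, for $\xi<\cc$, list all pairs in which $t_\xi\in\omega^{<\omega}$ and $b^\xi_k\in[{t_\xi}^\frown(k)]$ for all $k$. Let $\{E_\xi:\ \xi<\cc\}$ be an almost disjoint family of infinite subsets of $\omega$. Topologize
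\[
X=\omega^{<\omega}\cup\omega^\omega\cup\{\infty_\xi:\ \xi<\cc\}
\]
as follows. Points of $\omega^{<\omega}$ are isolated. The basic neighborhoods of $b\in\omega^\omega$ and of $\infty_\xi$ are, for $n\in\omega$:
\begin{align*}
U(b,n)&=\{b\}\cup\{b\rs m:\ m\geq n\},\\
U(\xi,n)&=\{\infty_\xi\}\cup\bigcup_{k\in E_\xi\setminus n}U(b^\xi_k,\lh(t_\xi)+1).
\end{align*}
All these sets are compact. For $\xi\neq\eta$ and large $n$ we have $U(\xi,n)\cap U(\eta,n)=\emptyset$. If $t_\xi=t_\eta$, this follows from almost disjointness. Otherwise it holds because ${t_\xi}^\frown(k)\perp {t_\eta}^\frown(l)$ for all large $k$ and $l$. Also, $U(b,0)\cap U(\xi,n)=\emptyset$ for $n>b(\lh(t_\xi))$. The remaining pairs of points are clearly separated. So $X$ is Hausdorff, locally compact and first countable.

Let $x:\omega^{<\omega}\to X$ be the inclusion. No isolated point belongs to $\Lambda_x(\I)$. Every $b\in\omega^\omega$ does, since infinite chains are positive. If $x\rs A$ converges to $\infty_\xi$, then up to a finite set $A$ is a union of finite chains, one above each ${t_\xi}^\frown(k)$. Such a set belongs to $\I$. Hence $\Lambda_x(\I)=\omega^\omega$.

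Suppose that $\omega^\omega$ is a countable union of closed subsets of $X$. By the Baire category theorem for the usual topology of $\omega^\omega$, one of them, say $K$, is dense in some $[t]$ in that topology. So there is $\xi$ such that $b^\xi_k\in K$ for all $k$. Then $\infty_\xi\in K$, a contradiction.
\end{proof}

\section{Closed maximal eventually different families}

Fix a Borel ideal $\I$. By Proposition \ref{prop:JNT} there are pairwise disjoint finite sets $F_s$, for $s\in\omega^{<\omega}$, such that the union of any infinitely many of them is positive and $N=\omega\setminus\bigcup_sF_s$ is infinite. Fix a bijection $\#:\omega^{<\omega}\to\omega$. For $h,c\in\omega^\omega$ and a tree $T\subseteq\omega^{<\omega}$ put:
\begin{align*}
B(h)&=\bigcup_{k\in\omega}F_{h\rs k},\\
A(h,c)&=\{n\in B(h):\ h(n)=\#(c\rs n)\},\\
A(h,T)&=\{n\in B(h):\ h(n)=\#(t)\text{ for some }t\in T\cap\omega^n\}.
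\end{align*}
The sets $B(h)$ are positive and pairwise almost disjoint.

As in \cite{HS,Sch,HZZ2}, the family will be obtained by modifying the functions $n\mapsto\#(c\rs n)$. The new ingredient is the following selection lemma, which holds for every Borel ideal.

\begin{lemma}
\label{lem:select}
There is a Borel map $D:\omega^\omega\to\cP(\omega)$ such that for every $h$:
\begin{itemize}
\item[(a)] $D(h)\subseteq B(h)$, and $D(h)\cap A(h,c)\in\I$ for all $c\in\omega^\omega$,
\item[(b)] either $D(h)\in\I^+$, or $A(h,c)\in\I^+$ for some $c\in\omega^\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a real $z$ such that $\I$ is $\Delta^1_1(z)$ and the maps $s\mapsto F_s$ and $\#$ are recursive in $z$. Call a pair $(D,c)$ a witness for $h$ if $D$ satisfies (a) in place of $D(h)$, and at least one of the sets $D$ and $A(h,c)$ is positive. This relation is $\Pi^1_1(z)$. If a $\Pi^1_1(z)$ relation has a $\Delta^1_1(z,h)$ point in its section at every $h$, then it has a Borel selector \cite[4D.6]{Mosch}. So it suffices to find a $\Delta^1_1(z,h)$ witness for a given $h$. From now on all effective notions are relative to $z$ and $h$.

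Let $P=\{c:\ A(h,c)\in\I^+\}$. If $P=\emptyset$, take $D=B(h)$. If $P$ has a $\Delta^1_1$ member $c$, take the pair $(\emptyset,c)$. So assume that $P$ is non-empty and has no $\Delta^1_1$ member.

It is enough to find a $\Delta^1_1$ tree $T$ with countably many branches such that $A(h,T)\in\I^+$. Indeed, every member of a countable $\Sigma^1_1$ set is $\Delta^1_1$ \cite[4F.1]{Mosch}, so no branch of $T$ belongs to $P$. If $c$ is not a branch of $T$, then $A(h,T)\cap A(h,c)$ is finite. Hence $D=A(h,T)$ works.

\medskip
{\bf A derivative.}
Let $U$ be a recursive tree on $\omega\times\omega$ whose set of branches projects onto $P$. For $u\in U$ denote its first coordinate by $\bar u$. Call $V\subseteq U$ wide if $\{\bar u:\ u\in V\}$ includes arbitrarily large finite antichains. Define a decreasing sequence by
\[
U_\alpha=\{u\in U:\ \text{for all }\beta<\alpha\text{ the set }\{v\in U_\beta:\ u\subseteq v\}\text{ is wide}\}.
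\]
If $u$ lies on a branch of $U$, then the branches through $u$ project onto a non-empty $\Sigma^1_1$ set without $\Delta^1_1$ members, and such a set is infinite. By induction, all such nodes belong to every $U_\alpha$. In particular, the root does.

\medskip
{\bf Systems along linear orders.}
Let $L$ be a linear order on a subset of $\omega$ with a greatest element. An $L$-system consists of a set $Q\subseteq U\times L$ containing $(\emptyset,\max L)$ and, for every $(u,a)\in Q$ with $a$ not least in $L$, a sequence of successors $(u_i,a_i)\in Q$, for $i\in\omega$, such that:
\begin{itemize}
\item[(i)] $u\subsetneq u_i$, and $\bar u_i\perp\bar u_j$ for $i\neq j$,
\item[(ii)] the tree of initial segments of the sequences $\bar u_i$ has at most one branch,
\item[(iii)] $\{a_i:\ i\in\omega\}$ is a cofinal subset of $\{a'\in L:\ a'<_La\}$.
\end{itemize}
Let $T(u,a)$ be the tree of initial segments of all $\bar v$ such that some $(v,a')$ is reached from $(u,a)$ in finitely many (possibly zero) successor steps. The tree of the system is $T=T(\emptyset,\max L)$.

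If $L$ is a well-order, then $T$ has countably many branches. This follows by induction on $a$. Indeed, by (i), a branch of $T(u,a)$ either extends some $\bar u_i$ and is a branch of $T(u_i,a_i)$, or else it is a branch of the tree from (ii).

If $L$ is not a well-order, then (iii) allows us to make infinitely many successor steps while staying in the ill-founded part of $L$. This produces a branch of $U$. Its projection $c$ belongs to $P$ and is a branch of $T$. So $A(h,T)\supseteq A(h,c)$ is positive.

\medskip
{\bf Recursive well-orders have $\Delta^1_1$ systems.}
Let $L$ be a recursive well-order with a greatest element, and identify its elements with ordinals. The set $Q=\{(u,a):\ u\in U_a\}$ is $\Delta^1_1$, as it is defined by arithmetical recursion along $L$. Given $(u,a)\in Q$ with $a>0$, take a non-decreasing sequence $(a_i)_{i\in\omega}$ as in (iii). The sets $V_i=\{v\in U_{a_i}:\ u\subseteq v\}$ are wide and decrease with $i$.

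Take $v_0,v_1\in V_0$ with $\bar v_0\perp\bar v_1$. The sequences compatible with both $\bar v_0$ and $\bar v_1$ form a chain, and a finite union of sets which are not wide is not wide. So for some $u_0\in\{v_0,v_1\}$ the set $\{v\in V_i:\ \bar v\perp\bar u_0\}$ is wide for infinitely many $i$, and hence for all $i$. Repeating this inside the smaller sets, we get $u_i\in V_i$ satisfying (i).

Extend each $\bar u_i$ by the constant value $\omega$ to a point of the compact space $(\omega+1)^\omega$, and pass to a convergent subsequence. This ensures (ii) and preserves (i) and (iii). All these choices can be made arithmetically in $Q$, uniformly in $(u,a)$. So the resulting system and its tree are $\Delta^1_1$.

\medskip
To finish, consider the indices of those recursive linear orders with a greatest element which have a system whose tree satisfies $A(h,T)\in\I$. They form a $\Sigma^1_1$ set, and we have seen that all these orders are well-orders. By the boundedness theorem, some recursive well-order with a greatest element is not among them. The tree of its $\Delta^1_1$ system has countably many branches and satisfies $A(h,T)\in\I^+$.
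\end{proof}

\begin{theorem}
\label{thm:med}
For every Borel ideal $\I$ there is a closed $\I$-MED family.
\end{theorem}

\begin{proof}
Let $D$ be given by Lemma \ref{lem:select}. Its graph is Borel, so it is the injective projection of a closed set $C\subseteq\omega^\omega\times2^\omega\times\omega^\omega$ onto the first two coordinates \cite[Theorem 13.7]{Kechris}. Identify this product with $\omega^\omega$ by means of a bijection between $\omega\times2\times\omega$ and $\omega$. For $c\in\omega^\omega$ denote its first two components by $h_c$ and $D_c$, and put:
\[
M_c=\{n\in D_c\setminus N:\ [c\rs(n+1)]\cap C\neq\emptyset\},
\]
\[
f_c(n)=\begin{cases}h_c(n)&\text{if }n\in M_c,\\ \#(c\rs n)&\text{otherwise.}\end{cases}
\]
If $c\in C$, then $M_c=D(h_c)\subseteq B(h_c)$. If $c\notin C$, then $M_c$ is finite. We will show that $\cE=\{f_c:\ c\in\omega^\omega\}$ works.

The map $c\mapsto f_c$ is continuous, and $f_c(n)=\#(c\rs n)$ for all $n$ in the infinite set $N$. So if $(f_{c_k})_{k\in\omega}$ converges, then $(c_k)_{k\in\omega}$ converges to some $c$, and the limit of the former sequence is $f_c$. Hence $\cE$ is closed.

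Let $c\neq c'$. Outside $M_c\cup M_{c'}$ the functions $f_c$ and $f_{c'}$ agree only finitely often. The set $M_c\cap M_{c'}$ is finite, since $h_c\neq h_{c'}$ when both $c$ and $c'$ belong to $C$. The set of points of $M_c\setminus M_{c'}$ at which the two functions agree is finite if $c\notin C$. If $c\in C$, it is included in $D(h_c)\cap A(h_c,c')$, which belongs to $\I$. The same applies to $M_{c'}\setminus M_c$. Thus $f_c$ and $f_{c'}$ agree on a set from $\I$.

Finally, let $h\in\omega^\omega$. If $D(h)\in\I^+$, take $c\in C$ with $h_c=h$. Then $f_c$ agrees with $h$ on $D(h)$. Otherwise there is $c$ with $A(h,c)\in\I^+$. If $h_c=h$, then $f_c$ agrees with $h$ on all of $A(h,c)$. If $h_c\neq h$, then $M_c\cap B(h)$ is finite, so $f_c$ agrees with $h$ on a cofinite subset of $A(h,c)$. In each case $h$ agrees with a member of $\cE$ on a positive set.
\end{proof}

\begin{thebibliography}{99}

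\bibitem{BGL} M. Balcerzak, S. G\l\c{a}b and P. Leonetti, \emph{Topological complexity of ideal limit points}, preprint, 2024.

\bibitem{vE} F. van Engelen, \emph{On Borel ideals}, Ann. Pure Appl. Logic \textbf{70} (1994), 177--203.

\bibitem{Farah} I. Farah, \emph{Luzin gaps}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2197--2239.

\bibitem{FKL} R. Filip\'{o}w, A. Kwela and P. Leonetti, \emph{Borel complexity of sets of ideal limit points}, J. Symb. Logic, DOI: 10.1017/jsl.2026.10181.

\bibitem{HZZ2} J. He, J. Zhuang and Y. Zhou, \emph{Closed maximal eventually different families for $\bS^0_3$ and weakly Farah ideals}, arXiv:2610.28275.

\bibitem{HZZ} X. He, H. Zhang and S. Zhang, \emph{The Borel complexity of ideal limit points}, Topology Appl. \textbf{312} (2022).

\bibitem{HS} H. Horowitz and S. Shelah, \emph{A Borel maximal eventually different family}, Ann. Pure Appl. Logic \textbf{175} (2024).

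\bibitem{HM} M. Hru\v{s}\'{a}k and D. Meza-Alc\'{a}ntara, \emph{Comparison game on Borel ideals}, Comment. Math. Univ. Carolin. \textbf{52} (2011), 191--204.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kwela} A. Kwela, \emph{On Farah ideals and beyond}, arXiv:2611.03432.

\bibitem{Leonetti} P. Leonetti, \emph{Complexity and Polishability of characterized subgroups on the unit circle}, arXiv:2608.23801.

\bibitem{LMP} D. Lutzer, J. van Mill and R. Pol, \emph{Descriptive complexity of function spaces}, Trans. Amer. Math. Soc. \textbf{291} (1985), 121--128.

\bibitem{Mosch} Y. N. Moschovakis, \emph{Descriptive set theory}, second ed., Amer. Math. Soc., 2009.

\bibitem{Sch} D. Schrittesser, \emph{On Horowitz and Shelah's Borel maximal eventually different family}, RIMS K\^{o}ky\^{u}roku \textbf{2042} (2017).

\bibitem{Sel} V. Selivanov, \emph{A Q-Wadge hierarchy in quasi-Polish spaces}, J. Symb. Logic \textbf{87} (2022).

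\bibitem{Solecki} S. Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic \textbf{99} (1999), 51--72.

\bibitem{Tal} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{Vaught} R. Vaught, \emph{Invariant sets in topology and logic}, Fund. Math. \textbf{82} (1974), 269--294.

\bibitem{Wadge} W. W. Wadge, \emph{Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
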